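\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Conc}{\mathcal C}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title{Upsilon of cables from a single Heegaard diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozsv\'ath, Stipsicz and Szab\'o used their invariant $\Upsilon$ to exhibit an
explicit $\Z^\infty$ summand in the smooth concordance group of topologically
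slice knots. We give a short proof of their theorem. It rests on a Heegaard
diagram with $p+1$ basepoints, in which consecutive basepoints represent a knot
and the two outermost ones represent its $(p,q)$ cable.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Knot signatures vanish on the subgroup $\Conc_{TS}$ of topologically slice
knots in the smooth concordance group $\Conc$. The invariant $\tau$ from knot
Floer homology~\cite{FourBall,Rasmussen} does not, and it splits off one copy
of $\Z$ from this subgroup~\cite{LivTau}. Ozsv\'ath, Stipsicz and
Szab\'o~\cite{OSS} extended $\tau$ to a function $\Upsilon_K\colon[0,2]\to\R$,
and their main application was to split off infinitely many copies. That
application depends on a long computation in bordered Floer homology. In this
paper we replace the computation by an elementary argument, which uses nothing
about the companion knot beyond its genus and its $\tau$ invariant.

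\subsection{The invariant and the summand}

Write $g$, $g_s$ and $g_c$ for the Seifert, smooth slice and concordance
genera, and $\Delta\Upsilon'_K(t)$ for the right derivative of $\Upsilon_K$ at
$t$ minus the left derivative. The formal properties of $\Upsilon$ are as
follows.

\begin{theorem}[\cite{OSS}]
\label{thm:Formal}
The assignment $K\mapsto\Upsilon_K$ is a homomorphism from $\Conc$ to the
continuous, piecewise linear functions on $[0,2]$. It satisfies
\[
\Upsilon_K(t)=\Upsilon_K(2-t),\qquad |\Upsilon_K(t)|\le t\, g_s(K),\qquad
t\,\Delta\Upsilon'_K(t)\in2\Z,
\]
and the slopes of $\Upsilon_K$ are integers of absolute value at most $g_c(K)$.
\end{theorem}

Let $K_{p,q}$ be the $(p,q)$ cable of $K$, and let $D$ be the untwisted
positive Whitehead double of the right-handed trefoil. For $n\geq2$ put
\[
K_n=D_{n,2n-1}\,\#\,(-T_{n,2n-1}).
\]
Our goal is the following theorem.

\begin{theorem}[{\cite[Theorem~1.20]{OSS}}]
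\label{thm:Main}
The knots $K_n$ are a basis of a free direct summand of $\Conc_{TS}$. More
precisely, the homomorphism
\[
\Lambda\colon\Conc\to\bigoplus_{n\ge2}\Z,\qquad
\Lambda(K)=\left(\frac1{2n-1}\,\Delta\Upsilon'_K\Big(\frac2{2n-1}\Big)\right)_{n\ge2},
\]
restricts to an isomorphism on their span.
\end{theorem}

\subsection{Calculations}

Theorem~\ref{thm:Main} comes down to one formula.

\begin{theorem}
\label{thm:Cable}
Suppose that $g(K)=\tau(K)=1$ and $n\ge2$. Then for $0\le t\le\frac2n$,
\[
\Upsilon_{K_{n,2n-1}}(t)=-(n-1)^2t-\min\{\,nt,\ 2-(n-1)t\,\}.
\]
\end{theorem}

The cases where $K$ is $D$ or the trefoil and $t\le\frac1{n-1}$ are treated
in~\cite[Section~8]{OSS}. (The constant term is misprinted there as $2$;
continuity shows that it is $-2$.)

To prove the formula, we draw the cable on the boundary of the exterior of
$K$. It crosses a meridian $p$ times, and we separate the crossings by $p+1$
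basepoints. This gives one chain complex with filtrations $j_0,\dots,j_p$. Each
pair $(j_{k-1},j_k)$ makes it the knot Floer complex of $K$, while $(j_0,j_p)$
makes it that of $K_{p,q}$. Moreover, each $j_k$ is an explicit function of
$j_0$ and $j_p$ (Proposition~\ref{prop:Diagram}). We can therefore apply the
hypothesis $g(K)=\tau(K)=1$ to several overlapping pairs at once, and this
determines $\Upsilon$ without computing any differential.

\subsection{Relation to earlier work}

The existence of a $\Z^\infty$ summand of $\Conc_{TS}$ was first stated by
Hom~\cite{Hom}, whose corrigendum refers to~\cite{OSS} and~\cite{DHST} for
proofs. Besides the bordered argument, there is a second route to
Theorem~\ref{thm:Main} in the literature. The complex of $D$ is that of the
trefoil plus an acyclic summand~\cite{HKL}. By a theorem of Kim and
Park~\cite{KimPark}, proved with homology cobordisms and correction terms,
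corresponding cables of the two knots then have the same $\Upsilon$. Finally,
the relevant cables of the trefoil are $L$-space knots~\cite{HeddenII}, whose
complexes are known. None of these results is needed here.

The closest precursors of our method are Hedden's triply pointed diagram for
$K$ and $K_{p,pn+1}$~\cite{HeddenI,HeddenII}, and Chen's use of it to prove a
cabling inequality for $\Upsilon$~\cite{Chen}. These involve, in our notation,
the filtrations $j_0$, $j_1$ and $j_p$. Chen's inequality produces other
$\Z^\infty$ summands~\cite{Chen,FPR}, but it does not determine the function
in Theorem~\ref{thm:Cable}; for that we need $j_2$ and $j_3$. The inequality
itself drops out of our diagram for every $q$ (Corollary~\ref{cor:Chen}).
Proposition~\ref{prop:Diagram} is an analogue, for the full knot complex, of
Hanselman and Watson's description of cabling by $p$ staggered copies of an
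immersed curve~\cite{HW}. Complexes with a grading for each of several
basepoints also occur in the work of Ballinger and Dunkerley on
$\Theta$-graphs~\cite{BD}.

\subsection{Outline of the paper}

Section~\ref{sec:HFK} lists the facts we take from knot Floer homology; none
of them mentions $\Upsilon$ or cables. So that nothing has to be quoted
from~\cite{OSS}, Section~\ref{sec:Upsilon} defines $\Upsilon$ and proves
Theorem~\ref{thm:Formal}. It follows Livingston~\cite{LivNotes} and is not
new. The diagram is constructed in Section~\ref{sec:Diagram}, and
Theorems~\ref{thm:Cable} and~\ref{thm:Main} are proved in
Section~\ref{sec:Independence}.

\section{Background from knot Floer homology}
\label{sec:HFK}

We work over $\F=\Z/2\Z$, and recall the construction
of~\cite{HolDisk,OSKnots,Rasmussen} in a form that treats all basepoints alike.

Fix a Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ for $S^3$.
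Each basepoint $z$ gives a Maslov grading $M_z$ on the generators
$\x\in\mathbb T_\alpha\cap\mathbb T_\beta$. It satisfies
$M_z(\x)-M_z(\y)=\mu(\phi)-2n_z(\phi)$ for $\phi\in\pi_2(\x,\y)$, and it is
normalized so that $\widehat{HF}(S^3)$ lies in degree $0$. Two basepoints
$(w,z)$ represent a knot $K$, whose Alexander grading is
$A=\frac12(M_w-M_z)\in\Z$. Up to one overall sign, $\epsilon(\x)=(-1)^{M_z(\x)}$
is the sign of $\x$ as an intersection point of the two tori. The sum
$\sum\epsilon(\x)T^{A(\x)}$ is the symmetrized Alexander polynomial of $K$. Its
value and derivative at $T=1$ give
\begin{equation}
\label{eq:Moments}
\sum_\x\epsilon(\x)=1,\qquad \sum_\x\epsilon(\x)A(\x)=0.
\end{equation}

Let $C$ be the complex with a basis element $[\x,d]$ of degree $d$ whenever
$(-1)^d=\epsilon(\x)$, and with
\[
\partial[\x,d]=\sum_{\y}\ \sum_{\phi\in\pi_2(\x,\y),\ \mu(\phi)=1}
\#\big(\mathcal M(\phi)/\R\big)\,[\y,d-1],\qquad U[\x,d]=[\x,d-2].
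\]
It is finite dimensional in each degree. No basepoint enters this formula; we
choose the almost complex structures to suit all the basepoints in use. Each
basepoint $z$ defines a filtration
\[
j_z[\x,d]=\tfrac12\big(d-M_z(\x)\big),
\]
since a holomorphic disk in the class $\phi$ lowers $j_z$ by $n_z(\phi)\ge0$.
With the two filtrations $(i,j)=(j_w,j_z)$, the complex $C$ is
$\mathrm{CFK}^\infty(K)$, and $j-i=A$.

We write $C\{\cdots\}$ for the subquotient complex spanned by the basis
elements satisfying the indicated conditions. The \emph{terms} of a chain are
the basis elements that occur in it. A \emph{generating cycle} is a cycle of
degree $0$ that is not a boundary in $C$. We use the following facts.

\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item\label{K:S3} The maps $C\leftarrow C\{i\le0\}\to C\{i=0\}$ induce on
homology the standard maps $\F[U,U^{-1}]\leftarrow\F[U]\to\F$, with $1$ in
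degree $0$~\cite{HolDisk}. So $C\{i\le0\}$ contains a generating cycle, and any
such cycle is non-zero in $H_*(C\{i=0\})$.
\item\label{K:Inv} The graded, bifiltered homotopy type of $(C,i,j)$ depends
only on the unoriented knot $K$, and is unchanged by exchanging $i$ and $j$.
Connected sum corresponds to tensor product over $\F[U,U^{-1}]$, and mirroring
to dualizing~\cite{OSKnots}.
\item\label{K:Genus} $C\{i=a,\,j=b\}$ is acyclic if
$|a-b|>g(K)$~\cite{OSKnots}.
\item\label{K:Slice} $C\{i\le0,\,j\le g_s(K)\}$ contains a generating cycle.
This is the bound $\nu^+\le g_s$ of~\cite{Rasmussen}
and~\cite[Proposition~2.4]{HomWu}. (The condition $s\ge\nu^+$ says that the
generator of $H_{-2}(C)$ dies in $C/C\{i<0,\,j<s\}$; now multiply by $U^{-1}$.)
\item\label{K:Tau} By definition, $\tau(K)$ is the least $s$ for which
$C\{i=0,\,j\le s\}\to C\{i=0\}$ is non-zero on homology~\cite{FourBall}. The
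genus one knot $D$ has $\tau(D)=1$~\cite{LivTau}.
\end{enumerate}

\section{The definition of $\Upsilon_K(t)$ and its formal properties}
\label{sec:Upsilon}

For $t\in[0,2]$ consider the filtration
\[
F_t=(2-t)\,i+t\,j=2i+tA .
\]
For a chain $c$, let $F_t(c)$ be the largest value of $F_t$ on a term of $c$.

\begin{definition}
\label{def:Upsilon}
$\Upsilon_K(t)=-\min\{F_t(c)\mid c\text{ is a generating cycle}\}$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:Formal}]
Bifiltered maps do not increase $F_t$, so~\ref{K:Inv} shows that $\Upsilon_K$
is a knot invariant and that $\Upsilon_K(t)=\Upsilon_K(2-t)$. The function
$-\Upsilon_K$ is a minimum of maxima of finitely many functions $2i+tA$, with
$i,A\in\Z$. It is therefore continuous and piecewise linear, with integer
slopes. Where two pieces meet we have $2i+tA=2i'+tA'$, so
$t\,\Delta\Upsilon_K'(t)$ is even.

Next we show that $\Upsilon_{-K}=-\Upsilon_K$. Fix $s\in\R$, and let $V$ be the
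degree $0$ part of $C\{F_t\le s\}$. By linear algebra, $V$ contains no
generating cycle exactly when the non-zero functional on $H_0(C)$ is
represented by a cocycle vanishing on $V$. Dualizing negates $F_t$, so such a
cocycle is the same as a generating cycle of the dual complex with $F_t<-s$.
Thus $-\Upsilon_K(t)>s$ if and only if $\Upsilon_{-K}(t)>s$, which proves the
claim.

A tensor product of generating cycles is a generating cycle, so
$\Upsilon_{K\#K'}\ge\Upsilon_K+\Upsilon_{K'}$. By~\ref{K:Slice},
$\Upsilon_K(t)\ge-t\,g_s(K)$. Applying both inequalities also to the mirrors
gives additivity and the slice genus bound. In particular $\Upsilon$ vanishes
on slice knots, so it is a homomorphism on $\Conc$.

Finally, cancel the arrows of $C$ that preserve both $i$ and $j$.
By~\ref{K:Genus}, this leaves an equivalent complex whose basis elements have
$|A|\le g(K)$. So the slopes are bounded by $g(K)$, and by concordance
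invariance they are bounded by $g_c(K)$.
\end{proof}

\begin{remark}
Definition~\ref{def:Upsilon} agrees with the original one; compare
\cite[Section~4]{OSS} and~\cite{LivNotes}. The complex $\mathrm{tCFK}$
of~\cite{OSS} is defined over a ring of power series in $v$ with non-negative
real exponents. It puts $\x$ in degree $M_w(\x)-tA(\x)$ and weights a disk by
$v^{(2-t)n_w+tn_z}$, and $\Upsilon_K(t)$ is the top degree of a homogeneous
non-torsion homology class. Extend scalars in $C$ to the fraction field of this
ring, with $U=v^2$, letting $v^a$ lower both the degree and $F_t$ by $a$. Then
$\x\mapsto v^{tA(\x)}[\x,M_w(\x)]$ identifies $\mathrm{tCFK}$ with the
subcomplex $\{F_t\le0\}$. By~\ref{K:Inv}, its homology is a knot invariant. A
cycle of degree $-a$ has the form $v^a(c+vc')$, for cycles $c,c'\in C$ of
degrees $0$ and $1$. As $H_1(C)=0$, it is non-torsion exactly when $c$ is a
generating cycle. So a non-torsion class of degree $-a$ exists if and only if
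some generating cycle has $F_t(c)\le a$.
\end{remark}

\section{A Heegaard diagram for cables}
\label{sec:Diagram}

\begin{prop}
\label{prop:Diagram}
Let $K$ be a knot, and let $p\ge2$ and $q$ be relatively prime integers. There
is a Heegaard diagram for $S^3$ with basepoints $z_0,\dots,z_p$ such that
$(z_0,z_p)$ represents $K_{p,q}$ and each pair $(z_{k-1},z_k)$ represents $K$,
up to orientation. Moreover, there is an integer-valued function $h$ on the
generators such that the filtrations $j_k=j_{z_k}$ satisfy
\begin{equation}
\label{eq:Floors}
j_k-j_{k-1}=\floor{\frac{h+(k-1)q}{p}},\qquad
j_p-j_0=h+\frac{(p-1)(q-1)}2 .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: the diagram.}
Build the exterior $X$ of $K$ from a handlebody of genus $r>2$, with boundary
$\Sigma$ and compressing curves $\alpha_1,\dots,\alpha_r$, by attaching
two-handles along curves $\beta_1,\dots,\beta_{r-1}$. Apart from some small
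disks, which we keep away from everything drawn below, $\partial X$ is part of
$\Sigma$. Identify $\partial X$ with $\R^2/\Z^2$ so that the Seifert longitude
is $(1,0)$ and the meridian is $(0,1)$. This respects the boundary orientation.
Let $\beta_r$ be the vertical circle through the origin. Being a meridian, it
completes a Heegaard diagram for $S^3$.

The closed curve $\gamma(s)=(s,sq/p)$, $s\in\R/p\Z$, is the cable $K_{p,q}$. It
crosses $\beta_r$ from left to right at the $p$ points $e_k=\gamma(k-1)$, of
heights
\[
\theta_k=(k-1)q/p,\qquad k=1,\dots,p.
\]
Let $\delta\subset\gamma$ be an arc whose interior contains $e_1,\dots,e_p$, in
this order. Isotope the $\alpha$-curves off $\delta$, by pushing each
intersection point along $\delta$ past an endpoint. Place $z_0,\dots,z_p$ in
order along $\delta$, one in each component of $\delta-\beta_r$.

The points $z_0$ and $z_p$ cut $\gamma$ into an arc missing the $\alpha$-curves
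and an arc missing the $\beta$-curves, so they represent $K_{p,q}$. The points
$z_{k-1}$ and $z_k$ may be taken close to $e_k$. The short arc of $\delta$
between them misses the $\alpha$-curves, and an arc in the annulus
$\partial X-\beta_r$ closes it up to a longitude. So they represent $K$.

\smallskip
\textbf{Step 2: relative Alexander gradings.}
Let $A_k=j_k-j_{k-1}$ be the Alexander grading of $(z_{k-1},z_k)$, and let
$x_r$ denote the component of a generator $\x$ on $\beta_r$. Any two generators
$\x,\y$ are connected by a domain $\phi$, which is unique up to multiples of
$\Sigma$. The part of $\partial\phi$ on $\beta_r$ is a path from $y_r$ to
$x_r$, and these paths add under juxtaposition of domains. Hence the heights of
the points $x_r$ lift to real numbers $u(\x)$, in such a way that this path
always runs from height $u(\y)$ to height $u(\x)$.

No $\alpha$-curve passes between $z_{k-1}$ and $z_k$. So
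$A_k(\y)-A_k(\x)=n_{z_{k-1}}(\phi)-n_{z_k}(\phi)$ is the signed number of times
the path passes upwards through $e_k$. In other words, there are integers $a_k$
with
\begin{equation}
\label{eq:Relative}
A_k(\x)=\floor{\theta_k-u(\x)}+a_k .
\end{equation}

\textbf{Step 3: the constants $a_k$ are equal.}
Let $b_k$ be the vertical path in $\beta_r$ from height $\theta_k$ to height
$\theta_{k+1}$, and let $m_k(\x)$ be its signed multiplicity at $x_r$.
By~\eqref{eq:Relative}, $A_{k+1}-A_k=m_k+a_{k+1}-a_k$. Multiply by $\epsilon$
and sum over the generators. By~\eqref{eq:Moments}, we get
\[
a_k-a_{k+1}=\sum_\x\epsilon(\x)\,m_k(\x)
=\pm\det\big(\alpha_l\cdot\beta_1,\ \dots,\ \alpha_l\cdot\beta_{r-1},\
\alpha_l\cdot b_k\big)_{l=1,\dots,r}\,;
\]
the second equality is the expansion of the determinant into signed
intersection points. Close up $b_k$ by returning from $e_{k+1}$ to $e_k$ along
$\delta$. This adds no intersections with the $\alpha$-curves. The resulting
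loop has class $(0,q/p)-(1,q/p)=(-1,0)$ in $\partial X$, so it is
null-homologous in $X$. Its class in $H_1(\Sigma)$ is therefore a combination
of the $\alpha_l$ and of $\beta_1,\dots,\beta_{r-1}$. Thus the last column is a
combination of the others, and the determinant is zero.

Now put $h=\floor{p(a_1-u)}$. Then~\eqref{eq:Relative} becomes the first
formula in~\eqref{eq:Floors}. The second follows by summing over $k$, because
the numbers $h+(k-1)q$ run through all the residues modulo~$p$.
\end{proof}

Using only $j_0$, $j_1$ and $j_p$, we recover Chen's inequality.

\begin{corollary}[\cite{Chen}]
\label{cor:Chen}
For $0\le t\le\frac2p$,
\[
\Upsilon_K(pt)-\tfrac{(p-1)(q+1)}2\,t\ \le\ \Upsilon_{K_{p,q}}(t)\ \le\
\Upsilon_K(pt)-\tfrac{(p-1)(q-1)}2\,t .
\]
\end{corollary}

\begin{proof}
On the complex $C$ of Proposition~\ref{prop:Diagram}, the filtration $F_t$ of
the cable is $2j_0+th+\frac{(p-1)(q-1)}2t$. The filtration $F_{pt}$ of $K$,
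taken with respect to $(z_0,z_1)$, is $2j_0+tp\floor{h/p}$. Now use
$0\le h-p\floor{h/p}\le p-1$.
\end{proof}

For $q>0$, joining $p$ parallel Seifert surfaces for $K$ by $(p-1)q$ bands
shows that
\begin{equation}
\label{eq:CableGenus}
g(K_{p,q})\le p\,g(K)+\tfrac{(p-1)(q-1)}2 .
\end{equation}
Take $K$ to be the unknot. Corollary~\ref{cor:Chen} bounds $\Upsilon_{T_{p,q}}$
from above, and~\eqref{eq:CableGenus} with the slice genus bound gives the same
bound from below. Hence
\begin{equation}
\label{eq:Torus}
\Upsilon_{T_{p,q}}(t)=-\tfrac{(p-1)(q-1)}2\,t
\qquad\text{for } q>0 \text{ and } 0\le t\le\tfrac2p .
\end{equation}

\begin{remark}
Equation~\eqref{eq:Torus} confirms the orientation convention of Step~2. The
opposite convention would replace $q$ by $-q$ in~\eqref{eq:Floors}, and would
give $\Upsilon_{T_{2,3}}(t)=t$ on $[0,1]$ instead of the usual $-t$.
\end{remark}

\section{Linear independence}
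\label{sec:Independence}

\subsection{Cables of a genus one knot}

Fix a knot $K$ with $g(K)=\tau(K)=1$, and apply
Proposition~\ref{prop:Diagram} with $(p,q)=(n,2n-1)$. Then
\begin{equation}
\label{eq:Three}
j_1-j_0=\floor{\frac hn},\qquad
j_2-j_1=\floor{\frac{h-1}n}+2,\qquad
j_3-j_2=\floor{\frac{h-2}n}+4 .
\end{equation}
When $n=2$ there is no $j_3$, and conditions on it are to be omitted. The
filtration $F_t$ of the cable is
\begin{equation}
\label{eq:G}
F_t=(n-1)^2t+G_t,\qquad\text{where}\quad G_t=2j_0+th .
\end{equation}

By a \emph{far quadrant} we mean a set of basis elements of the form
$\{j_k\le a,\ j_l\ge a+2\}$, with $|k-l|=1$. The genus hypothesis lets us
discard these.

\begin{lemma}
\label{lem:Trim}
Let $C''\subset C'\subset C$ be subcomplexes spanned by basis elements, whose
bases differ by a far quadrant. If $C'$ contains a generating cycle, then so
does $C''$.
\end{lemma}

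\begin{proof}
Filter $C'/C''$ by $j_k+j_l$. The associated graded complex is a sum of
complexes $C\{j_k=b,\ j_l=b'\}$ with $b'-b\ge2$. These are acyclic
by~\ref{K:Genus}, since $(z_k,z_l)$ represents a knot of genus one. The
filtration is finite in each degree, so $C''\to C'$ is a quasi-isomorphism.
\end{proof}

The next lemma is where $\tau$ enters.

\begin{lemma}
\label{lem:Every}
Every generating cycle has a term satisfying one of the conditions
\[
\text{\rm(a)}\quad j_0\ge0,\ \ j_1\ge1;\qquad\qquad
\text{\rm(b)}\quad j_0\ge1,\ \ j_1=0,\ \ j_2\ge1 .
\]
\end{lemma}

\begin{proof}
A generating cycle with no such term lies in $C'=C\{j_0\le-1\}+C''$, where
\[
C''=C\{j_1\le-1\}+C\{j_1\le0,\ j_0\le0\}+C\{j_1\le0,\ j_2\le0\}.
\]
The two bases differ by the far quadrant $\{j_0\le-1,\ j_1\ge1\}$, so $C''$
contains a generating cycle as well. By~\ref{K:S3}, its image $\widehat c$ in
$\widehat C=C\{j_1=0\}$ is non-zero in homology. This image lies in the sum of
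the two subcomplexes
\[
C\{j_1=0,\ j_0\le0\}\qquad\text{and}\qquad C\{j_1=0,\ j_2\le0\}.
\]
By~\eqref{eq:Three}, $h\ge0$ on the first and $h\le-n$ on the second. So the
sum is direct, and $\widehat c$ is a sum of two cycles, one from each. Both
$(z_1,z_0)$ and $(z_1,z_2)$ represent $K$, and $\tau(K)=1$. By~\ref{K:Tau},
both cycles are boundaries in $\widehat C$, which is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:Some}
There is a generating cycle in $C\{j_0\le1,\ j_1\le0,\ j_2\le1,\ j_3\le3\}$.
\end{lemma}

\begin{proof}
By~\ref{K:S3} there is one in $C\{j_1\le0\}$. We impose the other three
conditions in turn. By Lemma~\ref{lem:Trim}, it suffices to check that each
step removes exactly a far quadrant.

Imposing $j_2\le1$ removes $\{j_1\le0,\ j_2\ge2\}$.

Imposing $j_0\le1$ next removes all of $\{j_1\le0,\ j_0\ge2\}$. Indeed, on this
quadrant $h\le-n-1$ by~\eqref{eq:Three}, so $j_2\le j_1\le0$ holds
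automatically.

Imposing $j_3\le3$ then removes all of $\{j_2\le1,\ j_3\ge4\}$. Indeed, on this
quadrant $h\ge2-n$ by~\eqref{eq:Three}, so $j_1\le j_2-1\le0$ and
$j_0\le j_1+1\le1$ hold automatically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cable}]
Let $0\le t\le\frac2n$. By~\eqref{eq:G}, we must show that the minimum of
$G_t(c)$ over generating cycles $c$ is $\min\{nt,\ 2-(n-1)t\}$.

For the lower bound we use Lemma~\ref{lem:Every} and~\eqref{eq:Three}. A term
of type~(a) has $h\ge n(1-j_0)$, so $G_t\ge nt+(2-nt)j_0\ge nt$. A term of
type~(b) has $h\ge1-n$, so $G_t\ge2-(n-1)t$.

For the upper bound, the cable has genus at most $n+(n-1)^2$
by~\eqref{eq:CableGenus}. So~\ref{K:Slice} provides a generating cycle with
$G_t\le nt$. It remains to see that each term of the cycle in
Lemma~\ref{lem:Some} has $G_t\le2-(n-1)t$. There are two cases.
\begin{itemize}
\item Suppose $j_0=1$. Then $j_1\le0$ gives $h\le-1$. If $2-n\le h\le-1$, then
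$n\ge3$ and $(j_0,j_1,j_2,j_3)=(1,0,1,4)$, contrary to $j_3\le3$. So
$h\le1-n$, and $G_t\le2-(n-1)t$.
\item Suppose $j_0\le0$. If $h>-nj_0$, then~\eqref{eq:Three} gives
$j_2\ge2-j_0\ge2$, contrary to $j_2\le1$. So $h\le-nj_0$, and
$G_t\le(2-nt)j_0\le0\le2-(n-1)t$. \qedhere
\end{itemize}
\end{proof}

\subsection{Cables of the Whitehead double}

We conclude with the triangularity argument used in~\cite{OSS}.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The knot $D$ has Alexander polynomial $1$, so it is topologically slice by
Freedman's theorem~\cite{FQ}. Cabling a locally flat concordance from $D$ to
the unknot shows that $K_n\in\Conc_{TS}$.

By Theorem~\ref{thm:Formal}, each component $\Lambda_m$ of $\Lambda$ is a
homomorphism $\Conc\to\Z$, and only finitely many of them are non-zero on a
given knot. Theorem~\ref{thm:Cable} applies to $D$ by~\ref{K:Tau}.
Subtracting~\eqref{eq:Torus}, we obtain
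\[
\Upsilon_{K_n}(t)=-\min\{\,nt,\ 2-(n-1)t\,\}\qquad\text{for }0\le t\le\tfrac2n .
\]
The only break of this function in $(0,\frac2n)$ is at $t=\frac2{2n-1}$, where
the slope jumps from $-n$ to $n-1$. Hence $\Lambda_n(K_n)=1$, and
$\Lambda_m(K_n)=0$ for $m>n$. By induction on $N$, the vectors
$\Lambda(K_2),\dots,\Lambda(K_N)$ are a basis of $\bigoplus_{m=2}^N\Z$. So the
$K_n$ are linearly independent, $\Lambda$ maps their span isomorphically onto
$\bigoplus_{m\ge2}\Z$, and $\Conc_{TS}\cap\ker\Lambda$ is a complement to this
span in $\Conc_{TS}$.
\end{proof}

\begin{remark}
The proof applies unchanged with $D$ replaced by any topologically slice knot
having $g=\tau=1$. By~\cite{HeddenWh}, this includes the untwisted positive
Whitehead double of every knot with $\tau>0$.
\end{remark}

\end{document}
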